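\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Greedy 4-Colouring of Polygon Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \c{C}a\u{g}\i r\i c\i, Hlin\v{e}n\'y and Roy
that visibility graphs of simple polygons can be tested for $4$-colourability, and
$4$-coloured when possible, in polynomial time from the graph alone. We show that the
greedy rule DSATUR does this in linear time. The only geometric ingredient is that a cycle
of length at least four which follows the boundary order has a chord.
\end{abstract}

\section{Introduction}

The visibility graph of a polygon records which of its corners see each other.
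Throughout the paper, $P$ is a simple polygon, regarded as a closed region of the plane.
Its \emph{visibility graph} $G=(V,E)$ is defined on the $n$ vertices of $P$, two of them
being adjacent when the segment between them is contained in $P$. The segment may touch
the boundary, and we do not assume general position. We put $m=|E|$.
A \emph{$k$-colouring} gives each vertex one of $k$ colours so that the two ends of every
edge get different colours.

Colouring of these graphs has been considered from the structural and the algorithmic
side. Davies et al.~\cite{DKMW} bounded their chromatic number in terms of the clique
number. Lin and Skiena~\cite{LS} asked about the complexity of colouring them, and
\c{C}a\u{g}\i r\i c\i, Hlin\v{e}n\'y and Roy~\cite{CHR} gave the answer. Their main
theorem, which is our subject, solves $4$-colouring in time $O(m^2)$, even when $P$ is
not given. By separate reductions, which we do not revisit, they proved NP-completeness
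for five colours, and for four colours in polygons with holes.

The algorithm of~\cite{CHR} cuts $P$ into \emph{reduced} polygons, in which every
internal diagonal meets another one at an interior point. It colours the pieces
separately and glues them together. The hard part is to show that, within a piece, the
colours of one triangle force all the others. This takes a simultaneous induction along
four Euclidean shortest paths, with a case analysis of tangents and blocking vertices,
and then a recursion into the rest of the piece.

An older result is closely related. Coullard and Lubiw~\cite{CL} proved that every
$3$-connected component of a visibility graph has a \emph{$3$-clique ordering} starting
from any triangle, that is, an ordering in which each further vertex is adjacent to all
of some earlier triangle. They did not allow lines of sight to pass through vertices, and
Chen~\cite{Chen} extended the result to the definition used here. Combined with the
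cutting and gluing, this also yields the $4$-colouring theorem. (We have not consulted
the proofs in these two papers, and compare only with their statements.)

In this paper we prove the $4$-colouring theorem without any of these results, and
without decomposing the graph. In Section~\ref{sec:cycles} we derive all the structure we
need from one elementary property of visibility graphs, observed by Ghosh~\cite{Ghosh}.
In Section~\ref{sec:algorithm} we conclude that the DSATUR heuristic of
Br\'elaz~\cite{Brelaz} finds a $4$-colouring whenever there is one. The uniqueness
theorem of~\cite{CHR} for reduced polygons and the $3$-clique orderings come out as
by-products. We take for granted only the Jordan curve theorem and the fact that every
simple polygon can be triangulated by internal diagonals~\cite[Theorem~3.1]{BCKO}.

\section{4-Colouring visibility graphs greedily}

Suppose that the ends of an edge $ab$ have been given two of the four colours. Only two
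colours remain for the common neighbours of $a$ and $b$. If these neighbours induce a
connected graph, then the colour of one of them determines the colours of all. This is
the analogue, for edges and four colours, of the way in which locally connected graphs
are $3$-coloured~\cite{Kochol}.

We will see that in a visibility graph the common neighbours are connected unless
$\{a,b\}$ is a cutset. In the latter case, as in~\cite{CHR}, the two remaining colours
can be exchanged on one side of the cut. So a greedy algorithm which postpones its
choices as long as possible gets to choose only when the choice does not matter.
This gives the following form of~\cite[Theorem~2.1]{CHR}.

\begin{theorem}\label{thm:main}
Given only the adjacency lists of the visibility graph $G$ of a simple polygon, one can
decide in time $O(n+m)$ whether $G$ is $4$-colourable, and find a $4$-colouring if it is.
\end{theorem}

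\subsection{Ordered cycles and common neighbours}\label{sec:cycles}

The boundary order of $P$ is used in the analysis only. For distinct vertices $u$ and
$v$, let $[u,v]$ be the set of vertices on the clockwise boundary chain from $u$ to $v$,
and let $(u,v)=[u,v]\setminus\{u,v\}$. An edge \emph{crosses} an edge $ab$ if it has one
end in $(a,b)$ and the other in $(b,a)$. We write $N[a]$ for the set consisting of $a$
and its neighbours.

An \emph{ordered cycle} is a set $C$ of at least three vertices in which every two
vertices that are consecutive in the clockwise cyclic order of $C$ are adjacent. These
edges are the \emph{sides} of $C$, and any other edge with both ends in $C$ is a
\emph{chord}. The set $V$ is an ordered cycle, and so is every triangle of $G$. If $u,v$
are adjacent vertices of an ordered cycle $C$ and $C$ meets $(u,v)$, then $C\cap[u,v]$ is
again an ordered cycle.

The first lemma is Ghosh's~\cite{Ghosh}. We include a proof which covers collinear
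vertices.

\begin{lemma}\label{lem:chord}
Every ordered cycle $C$ with at least four vertices has a chord.
\end{lemma}

\begin{proof}
Draw the sides of $C$ as segments; they lie in $P$. If a side $pq$ contains a third
vertex $w$ of $C$, then $wp$ and $wq$ are edges, and one of them is a chord since
$|C|\ge4$. Assume that this does not happen.

Then the sides form a simple polygon, unless two of them, $pq$ and $rs$, meet
transversally at a point interior to both. Suppose they do, with $p,q,r,s$ in clockwise
order. The boundary chains from $p$ to $q$ and from $r$ to $s$ are disjoint. Pushing them
slightly outwards gives disjoint arcs $\alpha$ from $p$ to $q$ and $\beta$ from $r$ to
$s$ which meet $P$ only at their ends. The segment $rs$ passes exactly once through the
Jordan curve $\alpha\cup pq$, so this curve separates $r$ from $s$. But $\beta$ avoids
the curve, a contradiction.

So the sides bound a simple polygon $Q$. The exterior of $P$ is connected, unbounded and
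disjoint from the boundary of $Q$, and hence $Q\subseteq P$. Any diagonal of a
triangulation of $Q$ is now a chord of $C$.
\end{proof}

The rest of the proof of Theorem~\ref{thm:main} is combinatorial. Its key step is that
both ordered cycles and crossings survive restriction to a neighbourhood.

\begin{lemma}\label{lem:restrict}
Let $C$ be an ordered cycle and let $a\in C$.
\begin{enumerate}
\item[\textup{(a)}] The set $C\cap N[a]$ is an ordered cycle.
\item[\textup{(b)}] If an edge $ab$ is crossed by an edge with both ends in $C$, then it
is crossed by an edge with both ends in $C\cap N[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set contains $a$ and its predecessor and successor in $C$, so it has at least
three vertices. Let $w$ be the successor of $u$ in $C\cap N[a]$. We must show that $uw$
is an edge, which is clear if $a\in\{u,w\}$. Otherwise $a\notin[u,w]$. Among the paths
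from $u$ to $w$ which use vertices of $C\cap[u,w]$ in clockwise order, take one with the
fewest edges. This path is induced, and $a$ is adjacent to its ends but to none of its
inner vertices. Together with $a$ it forms an ordered cycle without chords. By
Lemma~\ref{lem:chord} this cycle is a triangle, so $uw$ is an edge.

(b) Let $xy$ be an edge with $x\in C\cap(a,b)$ and $y\in C\cap(b,a)$. Then $C\cap[y,x]$
is an ordered cycle containing $a$, and by (a) so is $D=C\cap[y,x]\cap N[a]$. Let $y'$ be
the first and $x'$ the last vertex of $D$ along $[y,x]$. Since $D$ contains the
predecessor and the successor of $a$ in $C$, the vertex $y'$ comes before $a$ and $x'$
comes after $a$. Thus $y'\in(b,a)$ and $x'\in(a,b)$, and the side $x'y'$ of $D$
crosses~$ab$.
\end{proof}

Applying this lemma at both ends of an edge describes their common neighbours.

\begin{corollary}\label{cor:common}
Let $ab$ be an edge of $G$.
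\begin{enumerate}
\item[\textup{(a)}] Every ordered cycle $C$ containing $a$ and $b$ contains a common
neighbour of $a$ and $b$.
\item[\textup{(b)}] If $ab$ is crossed, then the common neighbours of $a$ and $b$ induce
a connected graph.
\end{enumerate}
\end{corollary}

\begin{proof}
By two applications of Lemma~\ref{lem:restrict}(a), the set $C\cap N[a]\cap N[b]$ is an
ordered cycle. It therefore has a third vertex, which proves (a).

Taking $C=V$, we see that the common neighbours in $(a,b)$ form a path, and so do those
in $(b,a)$. If $ab$ is crossed, apply Lemma~\ref{lem:restrict}(b) first to the ordered
cycle $V$ and the vertex $a$, and then to the ordered cycle $N[a]$ and the vertex $b$. We
get an edge which crosses $ab$ and has both ends in $N[a]\cap N[b]$. It joins the two
paths.
\end{proof}

Call a set $S\subseteq V$ \emph{closed} if no vertex outside $S$ is adjacent to all three
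vertices of a triangle in~$S$.

\begin{lemma}\label{lem:closed}
Let $S$ be closed, and let $C$ be inclusion-maximal among the ordered cycles contained
in $S$. Then no side of $C$ is crossed.
\end{lemma}

\begin{proof}
Let $b$ be the successor of $a$ in $C$, and suppose that $ab$ is crossed. Then $(a,b)$ is
nonempty, so $[a,b]$ is an ordered cycle. By Corollary~\ref{cor:common}(a), the vertices
$a$ and $b$ have common neighbours $w\in C\subseteq S$ and $u\in(a,b)$. Since
$C\cup\{u\}$ is an ordered cycle, $u\notin S$. By Corollary~\ref{cor:common}(b), a path
of common neighbours leads from $w$ to $u$. It has an edge $w'u'$ with $w'\in S$ and
$u'\notin S$. Then $u'$ is adjacent to all of the triangle $abw'$, although $S$ is
closed.
\end{proof}

\subsection{Computing a 4-colouring from the graph alone}\label{sec:algorithm}

In a partially coloured graph, the \emph{saturation} of a vertex is the number of
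different colours on its neighbours. The following algorithm is DSATUR~\cite{Brelaz},
started from a triangle and limited to four colours. All its choices are arbitrary.

\begin{center}
\begin{minipage}{0.92\textwidth}
\hrule\smallskip
\textbf{Algorithm 1:} Greedy $4$-colouring
\smallskip\hrule\smallskip
\textbf{Input:} The visibility graph $G$ of an unknown simple polygon.\\
\textbf{Output:} A $4$-colouring of $G$, or the answer `no'.
\begin{enumerate}
\item Choose a triangle $T$ of $G$ and colour its vertices $1,2,3$.
\item While some vertex is uncoloured, choose an uncoloured vertex $v$ of maximum
saturation. If its saturation is $4$, answer `no' and stop. Otherwise give $v$ a colour
from $\{1,2,3,4\}$ which is on none of its neighbours.
\item Return the colouring.
\end{enumerate}
\hrule
\end{minipage}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every edge lies in a triangle by Corollary~\ref{cor:common}(a), so $T$ exists and can be
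found in time $O(n)$. For each uncoloured vertex we store the set of colours on its
neighbours, and we keep these vertices in five doubly linked lists according to their
saturation. Choosing and colouring $v$ then takes time $O(\deg v)$, and the total time is
$O(n+m)$.

Any colouring returned is a $4$-colouring of $G$. It remains to show that the algorithm
does not answer `no' when $G$ is $4$-colourable. For such $G$ we maintain two invariants:
\begin{enumerate}
\item[(i)] the current partial colouring extends to a $4$-colouring $\varphi$ of $G$;
\item[(ii)] every coloured vertex outside $T$ has at least two neighbours which were
coloured before it.
\end{enumerate}
Both hold after Step~1, since colours can be renamed. Suppose that they hold when $v$ is
chosen, and let $S$ be the set of coloured vertices. By (i), the saturation of $v$ is at
most $3$.

\medskip\noindent\emph{Case 1: $v$ has saturation $3$.}
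The only available colour is $\varphi(v)$, so both invariants persist.

\medskip\noindent\emph{Case 2: $v$ has saturation at most $2$.}
By the choice of $v$, the set $S$ is closed. Take a maximal ordered cycle $C$ with
$T\subseteq C\subseteq S$. Then $v\in(a,b)$ for some $a\in C$ and its successor $b$ in
$C$. By Lemma~\ref{lem:closed}, all neighbours of the vertices of $(a,b)$ lie in $[a,b]$.

No vertex of $(a,b)$ is coloured. Indeed, by (ii) the first one to be coloured would be
adjacent to both $a$ and $b$, and could be added to $C$. By
Corollary~\ref{cor:common}(a), applied to $[a,b]$, some vertex of $(a,b)$ is adjacent to
both $a$ and $b$, and so has saturation $2$. Hence $v$ has saturation $2$ as well, which
means that $v$ is adjacent to $a$ and $b$. This preserves (ii).

The colours available for $v$ are the two other than $\varphi(a)$ and $\varphi(b)$, and
$\varphi(v)$ is one of them. Exchanging these two colours throughout $(a,b)$ turns
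$\varphi$ into another $4$-colouring of $G$, which agrees with $\varphi$ on $S$ and gives
$v$ the other colour. So either choice preserves (i).
\end{proof}

The same argument gives the uniqueness theorem of~\cite{CHR}.

\begin{corollary}
Up to renaming the colours, the visibility graph of a reduced polygon has at most one
$4$-colouring.
\end{corollary}

\begin{proof}
Let $G$ be $4$-colourable. If Case~2 never occurs, then the colours of $T$ force all the
others. If it does occur, we obtain an uncrossed edge $ab$ with both $(a,b)$ and $(b,a)$
nonempty. The diagonals of a triangulation of $P$ form a maximal set of pairwise
non-crossing chords of $V$, so $ab$ is one of them. Thus $ab$ is an internal diagonal.
Another diagonal meeting it at an interior point would have one end in $(a,b)$ and the
other in $(b,a)$. There is no such edge, so $P$ is not reduced.
\end{proof}

\begin{remark}
Lemma~\ref{lem:closed} also yields the $3$-clique orderings of~\cite{CL,Chen} in a
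$3$-connected visibility graph. Start from any triangle, and keep adding vertices
adjacent to all of an earlier triangle until the resulting set $S$ is closed. If a
maximal ordered cycle in $S$ missed a vertex of $G$, then the ends of one of its sides
would form a cutset. Hence $S=V$.
\end{remark}

\section{Conclusions}

We have seen that a standard greedy rule solves the $4$-colouring problem for visibility
graphs of simple polygons in linear time. The proof of Theorem~\ref{thm:main} uses only
two facts about the cyclic order of the vertices: $V$ is an ordered cycle, and every
ordered cycle with at least four vertices has a chord. The theorem therefore holds for
every graph which admits such an order, and the order need not be known. In particular,
it holds for visibility graphs of pseudo-polygons, which have the first property by
definition and the second by~\cite[Proposition~3.3]{DKMW}.

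\end{document}
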